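\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label={\textnormal{(\roman*)}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\RT}{RT}
\DeclareMathOperator{\WRT}{WRT}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The Repetition Threshold of Trees and Subdivided Graphs over Large Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Dejean's theorem gives the least exponent of repetition that can be achieved when a long path is coloured with $n$ colours. We extend it to branching structures. If no path of a coloured tree has exponent greater than $1+1/p$, then the vertices of any subtree of diameter less than $p$ have distinct colours. We prove that, for every tree, the resulting lower bound on the number of colours is tight up to a factor that tends to $1$ as $p\to\infty$. For the class of trees of maximum degree $k\geq 3$ it is attained exactly for all large $p$, which determines the repetition threshold of this class for all large $n$. We also prove that the weak repetition threshold for graphs of maximum degree $k\geq3$ is $1+1/(\lfloor (n-1)/k\rfloor+\lfloor (n-3)/k\rfloor+2)$ for all $n\geq 9000$. This solves a problem of Mol and Rampersad for all but finitely many pairs $(n,k)$.
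\end{abstract}

\section{Introduction}

Our terminology on words follows~\cite{Lothaire}. The \emph{exponent} of a nonempty word is its length divided by its least period. A word is \emph{$r$-free} if all of its factors have exponent less than $r$, and \emph{$r^+$-free} if they all have exponent at most $r$. The \emph{repetition threshold} $\RT(n)$ is the infimum of those $r$ for which an infinite $r$-free word on $n$ letters exists. Dejean~\cite{Dejean} conjectured that $\RT(4)=7/5$ and that $\RT(n)=1+1/(n-1)$ for $n\geq5$. Carpi~\cite{Carpi} proved this for all large $n$, and the proof was completed by Currie and Rampersad~\cite{CR} and by Rao~\cite{Rao}.

Following Alon et al.~\cite{Alon}, one can ask the same question for graphs. Graphs are finite and simple unless stated otherwise. A \emph{factor} of a vertex-coloured graph is the word read along a path, and the colouring is $r$-free or $r^+$-free if all of its factors are. Ochem and Vaslet~\cite{OV} defined
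\[
\RT(n,G)=\inf\{r>1\colon \text{$G$ has an $r$-free colouring with $n$ colours}\}.
\]
For a class $\mathcal G$, its \emph{repetition threshold} and \emph{weak repetition threshold} are
\[
\RT(n,\mathcal G)=\sup_{G\in\mathcal G}\RT(n,G),\qquad
\WRT(n,\mathcal G)=\sup_{G\in\mathcal G}\ \inf_{G'}\ \RT(n,G'),
\]
where $G'$ ranges over the subdivisions of $G$.

Ochem and Vaslet found the repetition threshold of the class of all trees and the weak repetition threshold of the class of all graphs. Both equal $3/2$ for every $n\geq4$, because a vertex of degree $n$ forces a factor of exponent at least $3/2$. An analogue of Dejean's theorem must therefore take degrees into account. Let $\mathcal T_k$ and $\mathcal H_k$ be the classes of trees and of graphs with maximum degree at most $k$.
\begin{itemize}
\item Lu\v zar, Ochem and Pinlou~\cite{LOP} determined the thresholds for caterpillars and for caterpillars of maximum degree $3$. They gave upper and lower bounds on $\RT(n,\mathcal T_3)$, which do not meet.
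\item Mol and Rampersad~\cite{MR} proved that $\WRT(n,\mathcal H_2)=\RT(n)$ for $n\geq45$. This is a statement about circular words; see also Tunev~\cite{Tunev}. They asked for the values of $\WRT(n,\mathcal H_k)$ when $k\geq3$.
\end{itemize}

There is an obvious local obstruction. Two vertices of the same colour at distance $q$ give a factor of exponent at least $1+1/q$. Call a set of vertices a \emph{cluster} if its pairwise distances are less than $p$, and let $\omega_p(T)$ be the largest size of a cluster in the tree $T$. A $(1+1/p)^+$-free colouring of $T$ needs at least $\omega_p(T)$ colours. For a long path we have $\omega_p=p$, and Dejean's theorem says that one more colour is enough when $p\geq4$. Our first result is that the local obstruction is asymptotically the only one, whatever the shape of the tree.

\begin{theorem}\label{AllTrees}
For every $\varepsilon>0$ there is a $p_1$ such that, for all $p\geq p_1$, every tree $T$ has a $(1+1/p)^+$-free colouring with at most $(1+\varepsilon)\,\omega_p(T)$ colours.
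\end{theorem}

The error term cannot be replaced by an additive constant (see Lemma~\ref{Obstruction}). For the class $\mathcal T_k$, however, no error term is needed at all. Put
\[
s_k(p)=\sum_{i=0}^{p-1}(k-1)^{\lfloor i/2\rfloor}.
\]

\begin{theorem}\label{Regular}
There is an absolute constant $p_0$ such that, for all $k\geq3$ and $p\geq p_0$,
\[
\RT(n,\mathcal T_k)=1+\frac1p\qquad\text{whenever } s_k(p)\leq n<s_k(p+1).
\]
\end{theorem}

Our last result answers the question of Mol and Rampersad. Here a second obstruction appears, and it costs one colour when $p$ is even.

\begin{theorem}\label{Subdivided}
For all $k\geq3$ and $n\geq9000$,
\[
\WRT(n,\mathcal H_k)=1+\frac1p,\qquad\text{where } p=\Big\lfloor\frac{n-1}k\Big\rfloor+\Big\lfloor\frac{n-3}k\Big\rfloor+2.
\]
Moreover, if $n>k$ and $G\in\mathcal H_k$, then every subdivision of $G$ in which all edges are replaced by sufficiently long paths has a $(1+1/p)^+$-free colouring with $n$ colours.
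\end{theorem}

When $2\leq n\leq k$, the value of $\WRT(n,\mathcal H_k)$ is $3/2$ for $n\geq4$, so for $n\geq4$ and $k\geq 3$ only finitely many pairs $(n,k)$ remain. The proofs use neither Dejean's theorem nor a computer.

The paper is organized as follows. Section~\ref{Reduction} gives a rule for extending a word one letter at a time, and reduces the problem on trees to two local conditions. Theorems~\ref{AllTrees}, \ref{Regular} and~\ref{Subdivided} are proved in Sections~\ref{SecAll}, \ref{SecRegular} and~\ref{SecSub}. We end with some open problems.

The idea of making the colours reveal the direction of an edge, so that only vertical paths matter, comes from earlier work on trees~\cite{BGKNP,KP,OV,LOP}. In those constructions a word is written along the levels of the tree, and different letters get disjoint palettes. The main difficulty here is to obtain the same information without spending extra colours. Our extension rule is related in spirit to Pegden's strategies for nonrepetitive games~\cite{Pegden}, and the rounding by flows in Section~\ref{SecRegular} is the device familiar from Baranyai's theorem~\cite{Baranyai}.

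\section{Reduction to oriented distance colourings}\label{Reduction}

In this section, $p\geq3$ is a fixed integer. The \emph{distance} between two occurrences of a factor is the difference of their starting positions. A word is $(1+1/p)^+$-free if and only if any two occurrences of a factor of length $e\geq1$ are at distance at least $ep$. We will want some room to spare. Call a word \emph{sparse} if
\begin{enumerate}
\item any two occurrences of a letter are at distance at least $p$; and
\item any two occurrences of a factor of length $e\geq2$ are at distance at least $4ep$.
\end{enumerate}

Let $z=z_1\cdots z_{i-1}$, and let $\ell(i)$ be the largest power of $2$ dividing $i$. A positive integer $q$ is a \emph{threat} for $z$ if, for some $\ell\in\{1,\ell(i)\}$, we have $q<24\ell p$ and the suffix of $z$ of length $\ell$ also occurs $q$ positions earlier. Define
\[
F(z)=\{z_{i-q}\colon \text{$q$ is a threat for $z$}\}.
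\]
Note that $F(z)$ is empty if the letters of $z$ are distinct.

\begin{lemma}\label{Online}
If $z$ is sparse, then $|F(z)|\leq46$. If a word $z_1\cdots z_L$ satisfies \textnormal{(i)}, and $z_i\notin F(z_1\cdots z_{i-1})$ for every $i$, then it is sparse.
\end{lemma}

\begin{proof}
In a sparse word, occurrences of a factor of length $\ell$ are at least $\ell p$ apart. So each of the two values of $\ell$ gives at most $23$ threats.

For the second statement, suppose that a factor of length $e\geq2$ has two occurrences at distance $q<4ep$. If $e=2$, let $\ell=1$ and let $i$ be the last position of the second occurrence. If $e\geq3$, choose a power of two $\ell$ with $3\ell\leq e<6\ell$. One of the last $2\ell$ positions $i$ of the second occurrence has $\ell(i)=\ell$. In both cases $q<24\ell p$, and the $\ell$ positions before $i$ belong to the second occurrence. Hence $q$ is a threat for $z_1\cdots z_{i-1}$, and $z_i=z_{i-q}\in F(z_1\cdots z_{i-1})$, a contradiction.
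\end{proof}

Now let $T$ be a rooted tree. For a vertex $v$, let $N(v)$ be the set of vertices that are at distance less than $p$ from $v$ and are no deeper than $v$. Siblings have the same set $N(v)$. The next lemma is the well-known reason why powers of trees are chordal.

\begin{lemma}\label{Chordal}
Every set $N(v)$ is a cluster.
\end{lemma}

\begin{proof}
Let $y,y'\in N(v)$, and let $z,z'$ be their lowest common ancestors with $v$. We may assume that $z'$ is no deeper than $z$, so that $z$ lies on the path from $v$ to $y'$. Since $y$ is no deeper than $v$,
\[
\dist(y,y')\leq\dist(y,z)+\dist(z,y')\leq\dist(v,z)+\dist(z,y')=\dist(v,y')<p.\qedhere
\]
\end{proof}

A colouring of a rooted tree is \emph{oriented} if no ordered pair of colours occurs both as (parent, child) and as (child, parent). It is a \emph{distance colouring} if vertices at distance less than $p$ have different colours.

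\begin{lemma}\label{Oriented}
An oriented distance colouring in which every downward path from the root is sparse is $(1+1/p)^+$-free.
\end{lemma}

\begin{proof}
Suppose that a path begins and ends with occurrences of a word $x$ at distance $q<|x|p$. Then $|x|\geq2$, and corresponding edges of the two occurrences are traversed in the same direction. The path is not vertical, since sparse words and their reversals are $(1+1/p)^+$-free. So it first ascends and then descends. Thus the first edge of $x$ ascends and its last edge descends. Both occurrences then contain the top vertex of the path, in the same position of $x$. This is impossible, since $q\geq1$.
\end{proof}

We close this section with the second obstruction. Let $S(k,\rho,t)$ be the tree formed by $k$ paths of length $\rho+1$, called \emph{legs}, that start at a common centre, with $t$ new leaves attached to the far end of each leg.

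\begin{lemma}\label{Obstruction}
Let $k\geq2$, $\rho,t\geq1$ and $s\geq0$. If $S(k,\rho,t)$ has a $(1+\frac1{2\rho+1})$-free colouring with $k\rho+2+s$ colours, then $t\leq s+k-k/(s+1)$.
\end{lemma}

\begin{proof}
Root the tree at its centre. Vertices at distance at most $2\rho+1$ have different colours. So the vertices of depth at most $\rho$ use $k\rho+1$ colours, and those of depth $\rho+1$ use only the remaining $s+1$ colours. One of these, say $a$, is used on $m\geq k/(s+1)$ legs.

Fix such a leg. Its $t$ leaves have distinct colours. Each of them has one of the $s$ other remaining colours, or the colour $c$ of the vertex of depth $\rho$ on another leg. That other leg cannot end with $a$, since otherwise $ac$ would occur twice on a path at distance $2\rho+2$, giving exponent at least $1+1/(\rho+1)$. Hence $t\leq s+k-m$.
\end{proof}

For example, let $p=2\rho+2$ and $T=S(k,\rho,k-1)$. Computing the sets $N(v)$ gives $\omega_p(T)=k\rho+2$. By Lemma~\ref{Obstruction}, a $(1+1/p)^+$-free colouring of $T$ needs at least $\omega_p(T)+\sqrt k-1$ colours.

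\section{Colouring arbitrary trees}\label{SecAll}

In this section, fix $0<\varepsilon\leq1/12$. We will use $(1+9\varepsilon)\omega_p(T)$ colours. The plan is to divide the vertices into a bounded number of \emph{classes} that form an oriented colouring and are nearly evenly represented in large clusters. Each class then gets its own palette.

Fix an integer $m\geq2/\varepsilon$ and a relation $\sim$, not necessarily symmetric, on $[m]=\{1,\dots,m\}$ such that
\begin{enumerate}
\item for each $a$, at most $\varepsilon m$ values $b$ satisfy $b\sim a$; and
\item if $A,B\subseteq[m]$ both have size at least $\varepsilon m$, then $b\sim a$ for some $a\in A$ and $b\in B$.
\end{enumerate}
For large $m$, a random relation of density $\varepsilon/2$ has both properties with positive probability. Indeed, (i) follows from Chernoff's inequality, and (ii) fails with probability at most $4^m(1-\varepsilon/2)^{\varepsilon^2m^2}$.

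Put $\delta=\varepsilon/m$, let $p$ be large in terms of $\varepsilon$ and $m$, and let $\omega=\omega_p(T)$. If $T$ has diameter less than $p$, we give all vertices different colours. So assume that $\omega\geq p$, and in particular that $\delta\omega\geq1$. Root $T$ at a leaf. A vertex is \emph{heavy} if it has more than $\delta\omega$ children, and \emph{light} otherwise.

\begin{lemma}\label{Heavy}
A cluster contains at most $5\omega/(\delta p)$ heavy vertices.
\end{lemma}

\begin{proof}
The subtree spanned by a cluster is a cluster, so let $Q$ be a connected cluster. Put $r=\lfloor(p-3)/4\rfloor$, so that $r+1\geq p/5$. Let $Y\subseteq Q$ be a maximal set with pairwise distances greater than $2r$. If $|Y|\geq2$, then the balls of radius $r$ around the points of $Y$ are disjoint, and each contains at least $r+1$ vertices of $Q$. Hence $|Y|\leq5\omega/p$ in all cases.

Every vertex of $Q$ is within distance $2r$ of some $y\in Y$. The children of the vertices within distance $2r$ of $y$ lie in a ball of radius $2r+1$, which is a cluster. So fewer than $1/\delta$ of these vertices are heavy.
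\end{proof}

Light vertices will have classes $(a,b)\in[m]^2$, and heavy vertices will have classes $(a,b,l)\in[m]^2\times\mathbb Z_3$. We allow the following transitions from parent to child:
\begin{align*}
(a,b)&\to(a',b') &&\text{if $b\sim a'$ and $b'\not\sim a$;}\\
(a,b,l)&\to(a',b') &&\text{if $a'\neq a$;}\\
(a,b)&\to(a,b,l), &&\text{and}\quad (a,b,l)\to(a,b,l+1).
\end{align*}
No transition is allowed in both directions. Put $L=(1+3\varepsilon)\omega/m$.

\begin{lemma}\label{Classes}
Classes can be assigned, using only allowed transitions, so that every cluster has at most $(1+4\varepsilon)L/m+1$ vertices of each light class.
\end{lemma}

\begin{proof}
Give the root an arbitrary first coordinate, and process the vertices in order of depth. When $v$ is processed, we complete its class and give first coordinates to its light children.

Call $a'$ \emph{available} for a child $w$ of $v$ if at most $(1+2\varepsilon)\omega/m$ light vertices of $N(w)$ have so far received first coordinate $a'$. By Lemma~\ref{Chordal}, at least $2\varepsilon m/(1+2\varepsilon)\geq\varepsilon m$ values are available. We will only assign available values, to at most $\delta\omega$ siblings at a time.

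It follows that a cluster $Q$ never has more than $(1+2\varepsilon)\omega/m+\delta\omega=L$ light vertices with the same first coordinate $a'$. To see this, consider the last time that a vertex $w\in Q$ received $a'$. The vertices of $Q$ that received it earlier all lie in $N(w)$.

Suppose that $v$ is heavy. It copies the first two coordinates $(a,b)$ of its parent, and takes its depth modulo $3$ as third coordinate. Its light children then receive, one at a time, available first coordinates different from $a$.

Suppose that $v$ is light, with first coordinate $a$. At most $L$ light vertices of $N(v)$ have first coordinate $a$. So for at least $4\varepsilon m/(1+4\varepsilon)\geq2\varepsilon m$ values of $b$, at most $(1+4\varepsilon)L/m$ vertices of $N(v)$ already have class $(a,b)$. If $v$ has a light parent, with first coordinate $a_0$, discard those $b$ with $b\sim a_0$. By (i), at least $\varepsilon m$ values remain. By (ii), one of them satisfies $b\sim a'$ for a value $a'$ that is available for the children of $v$. Give $v$ the class $(a,b)$, and give all of its light children first coordinate $a'$. (If $v$ has no children, any remaining $b$ will do.)

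All transitions are allowed. The stated bound follows by considering the last vertex of a cluster to receive a given class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{AllTrees}]
Give the classes disjoint palettes. The size of each palette is $46$ more than the largest number of vertices of that class in a cluster. Colour the vertices in order of depth. A vertex $v$ takes a colour from its palette that is not yet used in $N(v)$ and is not in $F(z)$, where $z$ is the word on the path from the root to the parent of $v$. By Lemmas~\ref{Online} and~\ref{Chordal}, this is always possible, and all downward paths are sparse. By Lemma~\ref{Oriented}, the colouring is $(1+1/p)^+$-free. By Lemmas~\ref{Heavy} and~\ref{Classes}, the number of colours is at most
\[
(1+4\varepsilon)(1+3\varepsilon)\omega+\frac{15m^2\omega}{\delta p}+185m^2.
\]
Since $\omega\geq p$, this is at most $(1+9\varepsilon)\omega$ when $p$ is large.
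\end{proof}

\section{Colouring trees of maximum degree $k$}\label{SecRegular}

In this section, let $b=k-1\geq2$ and $\rho=\lfloor(p-1)/2\rfloor$. We assume that $p$ exceeds an absolute constant. Let $T$ be the infinite rooted tree in which every vertex has $b$ children. Every tree in $\mathcal T_k$ embeds in $T$ below any given vertex.

Write $u'$ and $u''$ for the parent and grandparent of $u$. Let $D_j(u)$ be the set of the $b^j$ descendants that lie $j$ levels below $u$. We call it a \emph{block of order $j$} with \emph{top} $u$.

If $u$ has depth at least $p$, then all $w\in D_\rho(u)$ have the same set $N(w)$, which we denote by $Q(u)$. For $0\leq d\leq p-1$, let $Q_d(u)$ be the part of $Q(u)$ that lies $d$ levels above $w$. It is the block of order $\lfloor(p-1-d)/2\rfloor$ that contains the $d$-th ancestor of $w$. In particular,
\begin{equation}\label{Shape}
Q_0(u)=D_\rho(u),\qquad |Q(u)|=s_k(p),\qquad Q(u)\setminus D_\rho(u)\subseteq Q(u').
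\end{equation}
With only $s_k(p)$ colours, $D_\rho(u)$ must receive exactly the colours of $Q(u')\setminus Q(u)$. So we need classes that are \emph{exactly} equally distributed in all the sets $Q(u)$.

The classes will be elements of $\mathbb Z_5$, and the class of a child will exceed that of its parent by $1$ or $2$. This is an oriented colouring. For a set $S$ of vertices, let $[S]\in\mathbb Z^5$ be the row vector that counts its vertices by class, and let $\mu(S)=[S]/|S|$. Let $\lambda=(\frac15,\dots,\frac15)$, and let $\norm{\cdot}$ be the $\ell_1$ norm. A \emph{kernel} is a $5\times5$ matrix $K$ whose only nonzero entries are
\[
K_{i,i+1}=\theta_i,\qquad K_{i,i+2}=1-\theta_i,\qquad\text{where } \tfrac13\leq\theta_i\leq\tfrac23 .
\]
The \emph{standard} kernel has $\theta_i=1/2$ for all $i$. It fixes $\lambda$.

\begin{lemma}\label{Round}
Suppose that $D_{\rho-1}(u)$ has been assigned classes, and let $K$ be a kernel. Then $D_\rho(u)$ can be assigned classes, with increments $1$ or $2$, so that for every block $D_j(z)\subseteq D_\rho(u)$ with $j\geq1$, each coordinate of $[D_j(z)]$ is the floor or the ceiling of the same coordinate of $b\,[D_{j-1}(z)]K$.
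\end{lemma}

\begin{proof}
Form a network with a unit source at each $w\in D_\rho(u)$, a node $(B,i)$ for each block $B\subseteq D_\rho(u)$ and class $i$, and a sink. If the parent of $w$ has class $c$, send $K_{c,i}$ units from $w$ to $(\{w\},i)$. Each node $(B,i)$ forwards all of its flow to $(B^+,i)$, where $B^+$ is the next larger block, or to the sink if $B=D_\rho(u)$. The flow leaving $(D_j(z),i)$ is coordinate $i$ of $b\,[D_{j-1}(z)]K$. By the integrality theorem for flows, there is an integral flow whose value on every arc is the floor or ceiling of this one. It defines the assignment.
\end{proof}

Give each vertex of depth less than $\rho$ its depth modulo $5$ as its class. All other classes will be assigned by Lemma~\ref{Round}, in order of depth, using a kernel $K_u$ for the block $D_\rho(u)$. Let $\kappa=(76/81)^{1/4}$.

\begin{lemma}\label{Mix}
Let $B\subseteq B'$ be blocks of orders $j\leq j'\leq\rho$ whose tops have depth at least $\rho$, and suppose that $B'\subseteq D_\rho(u)$. Then $\norm{\mu(B)-\mu(B')}\leq22\kappa^j$. If the kernels of $u$ and all its ancestors are standard, then also $\norm{\mu(B)-\lambda}\leq22\kappa^j$.
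\end{lemma}

\begin{proof}
Four increments from $\{1,2\}$ can sum to any residue modulo $5$. So all entries of a product of four kernels are at least $1/81$. Such a product multiplies the norm of a vector with zero sum by at most $1-5/81=\kappa^4$. Hence a product of $s$ kernels multiplies it by at most $\kappa^{s-3}$.

Write $B=D_j(z)$ and $B'=D_{j'}(z_1)$. For $0\leq t\leq j$, put
\[
x_t=\mu(D_t(z))-\mu(D_{t+j'-j}(z_1)).
\]
These two blocks lie in the same block of order $\rho$, so they were assigned with the same kernel. By Lemma~\ref{Round}, for $t\geq1$ the vector $x_t$ is the image of $x_{t-1}$ under this kernel, plus a vector with zero sum and norm at most $10\cdot2^{-t}$. Also $\norm{x_0}\leq2$. Therefore
\[
\norm{x_j}\leq\sum_{t=0}^j10\cdot2^{-t}\kappa^{j-t-3}\leq22\kappa^j.
\]
For the second statement, apply the same argument to $\mu(D_t(z))-\lambda$.
\end{proof}

Fix a vertex $u_0$ of depth $2p$, and let $T_0$ consist of $u_0$ and its descendants.

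\begin{proposition}\label{Balanced}
The kernels can be chosen so that, for every $u\in T_0$, we have $[Q(u)]=[Q(u_0)]$, and $D_\rho(u)$ has at least $b^\rho/10$ vertices of each class.
\end{proposition}

\begin{proof}
Use the standard kernel at $u_0$ and at all vertices outside $T_0$. Put
\[
\eta=22\kappa^\rho,\qquad\gamma=6p\eta,\qquad\delta(S)=b^{-\rho}\big([S]-|S|\lambda\big).
\]
Both $\eta$ and $\gamma$ tend to $0$ as $p\to\infty$, and they do not depend on $b$. Since $b\kappa>1$, Lemma~\ref{Mix} gives
\begin{equation}\label{Nested}
\norm{\delta(B)-\delta(B')/b}\leq\eta
\end{equation}
for nested blocks $B\subset B'$ of consecutive orders at most $\rho$ whose tops have depth at least $\rho$. It also gives $\norm{\delta(B)}\leq\eta$ for each of the blocks $Q_d(u_0)$ and $Q_d(u_0')$.

We show by induction on the depth of $u\in T_0$ that we can arrange
\begin{equation}\label{Invariant}
[Q(u)]=[Q(u_0)]\qquad\text{and}\qquad\norm{\delta(D_\rho(u))}\leq\gamma .
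\end{equation}
This implies the proposition, and it holds for $u_0$. Let $u\neq u_0$. By~\eqref{Shape}, the first condition asks that $[D_\rho(u)]$ be equal to the integer vector $\tau=[Q(u')\setminus Q(u)]$, whose entries sum to $b^\rho$.

\smallskip\noindent
\textbf{Step 1:} The target $\tau$ is nearly uniform.

\noindent
In this step only, we compute as if $[D_\rho(u)]=\tau$. If $p$ is odd, let $R(v)=Q(v)$. If $p$ is even, let $R(v)$ be the union of the $Q_d(v)$ with $d$ even; then $Q(v)$ is the disjoint union of $R(v)$ and $R(v')$. The equality $[Q(v)]=[Q(v')]$ thus says that $[R(v)]=[R(v')]$ if $p$ is odd, and that $[R(v)]=[R(v'')]$ if $p$ is even. So each of $[R(u)]$ and $[R(u'')]$ equals $[R(u_0)]$ or $[R(u_0')]$. Hence
\[
\norm{\delta(R(u))}\leq p\eta\qquad\text{and}\qquad\norm{\delta(R(u''))}\leq p\eta .
\]

For $d\geq2$, the block $Q_d(u)$ is contained in $Q_{d-2}(u'')$, and its order is smaller by one. This pairs off the blocks of $R(u)$ with those of $R(u'')$. The unpaired blocks of $R(u)$ are $D_\rho(u)$ and, if $p$ is odd, $D_{\rho-1}(u)$. The unpaired blocks of $R(u'')$ are at most two singletons, each with $\norm\delta\leq\eta$. Applying~\eqref{Nested} to each pair, we obtain
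\[
\norm{\delta(D_\rho(u))}\leq\norm{\delta(R(u))-\delta(R(u''))/b}+\norm{\delta(D_{\rho-1}(u))}+p\eta .
\]
Since $D_{\rho-1}(u)\subset D_\rho(u')$, the middle term is at most $\gamma/2+\eta$, by~\eqref{Nested} and the inductive hypothesis. So the right side is at most $\gamma/2+3p\eta=\gamma$. That is, $\sigma=\tau/b^\rho$ satisfies $\norm{\sigma-\lambda}\leq\gamma$.

\smallskip\noindent
\textbf{Step 2:} The target can be reached.

\noindent
Let $\pi=\mu(D_{\rho-1}(u))$. By Lemma~\ref{Mix} and the inductive hypothesis, $\norm{\pi-\lambda}\leq\gamma+2\eta$. Define $f_i$ for $i\in\mathbb Z_5$ by
\[
f_0=\tfrac1{10},\qquad f_i-f_{i-1}=\sigma_{i+1}-\pi_{i-1}.
\]
These equations are consistent, because the right sides sum to zero. We have $|f_i-\frac1{10}|\leq2\gamma+2\eta$. So for large $p$ the numbers $\theta_i=f_i/\pi_i$ lie in $[\frac13,\frac23]$, and they define a kernel $K_u$ with $\pi K_u=\sigma$. Now $b\,[D_{\rho-1}(u)]K_u=\tau$ is an integer vector, so Lemma~\ref{Round} gives $[D_\rho(u)]=\tau$. This proves~\eqref{Invariant}.
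\end{proof}

It remains to replace classes by colours.

\begin{proposition}\label{Tight}
The tree $T_0$ has a $(1+1/p)^+$-free colouring with $s_k(p)$ colours.
\end{proposition}

\begin{proof}
Give the vertices of $Q(u_0)$ distinct colours, and let each colour have the class of its vertex. This colours every vertex of $T_0$ that is at most $\rho$ levels below $u_0$. We treat the vertices $u\in T_0\setminus\{u_0\}$ in order of depth. We colour $D_\rho(u)$ bijectively with the colours of $Q(u')\setminus Q(u)$, respecting classes. Proposition~\ref{Balanced} shows that such a bijection exists. Every $Q(u)$ then has distinct colours, so we obtain an oriented distance colouring of $T_0$.

For $w\in D_\rho(u)$, let $z_w$ be the word on the path from $u_0$ to the parent of $w$. By Lemmas~\ref{Online} and~\ref{Oriented}, it suffices to choose the bijection so that each $w$ avoids $F(z_w)$. By induction, the words $z_w$ are sparse. Each consists of the word $y$ on the path from $u_0$ to $u$, followed by $\rho-1$ more letters.

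We claim that at most $48p^2$ integers $q$ are threats for some $z_w$. The two relevant values of $\ell$ are the same for all $w$. A value $\ell\leq2\rho$ contributes fewer than $24p^2$ threats. If $\ell>2\rho$, then the suffix of $y$ of length $\ell-\rho+1\geq\ell/2$ must occur $q$ positions earlier. Since $y$ is sparse, this leaves at most $48$ values of $q$. The claim follows.

If $q$ is a threat for $z_w$, then $q\geq p$, so the last letter of $z_w$ equals a letter of $y$ whose position is determined by $q$. The vertices of $D_{\rho-1}(u)$ have distinct colours, so $q$ determines the parent of $w$. Thus $F(z_w)$ is nonempty for at most $48p^2b$ vertices $w$. Each class has at least $b^\rho/10>48p^2b+46$ colours to distribute. We can therefore colour these vertices greedily, and then complete the bijection arbitrarily.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Regular}]
If $n\geq s_k(p)$, then $\RT(n,\mathcal T_k)\leq1+1/p$ by Proposition~\ref{Tight}. By~\eqref{Shape} and Lemma~\ref{Chordal}, applied with $p+1$ in place of $p$, some tree in $\mathcal T_k$ has $s_k(p+1)$ vertices at pairwise distances at most $p$. If $n<s_k(p+1)$, two of them have the same colour, so $\RT(n,\mathcal T_k)\geq1+1/p$.
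\end{proof}

\section{Colouring subdivided graphs}\label{SecSub}

In this section, let $k\geq3$ and $n\geq9000$, and write $n=k\rho+s$ with $1\leq s\leq k$. The number $p$ in Theorem~\ref{Subdivided} is $2\rho+1$ if $s\leq2$, and $2\rho+2$ if $s\geq3$.

The lower bound is short. Every subdivision of $S(k,\rho,1)$ contains a copy of $S(k,\rho,1)$. If $s\geq3$, then two of its $k(\rho+1)+1$ vertices of depth at most $\rho+1$ have the same colour, and they are at distance at most $p$. If $s\leq2$, then $\rho\geq1$, and Lemma~\ref{Obstruction} shows that $k\rho+2$ colours do not allow a $(1+1/p)$-free colouring. In both cases $\WRT(n,\mathcal H_k)\geq1+1/p$.

If $\rho=0$, then $p=2$, and the upper bound follows from the theorem of Ochem and Vaslet~\cite{OV} that the weak repetition threshold of the class of all graphs is $3/2$ for $n\geq4$. So assume that $\rho\geq1$. Then $k\rho\geq n/2\geq4500$.

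We use $k\rho$ \emph{ordinary} colours $(i,j)$, where $1\leq i\leq\rho$ and $0\leq j<k$. We also use a colour $0$ and, if $p$ is even, two more colours $\alpha$ and $\beta$. This is at most $n$ colours. The \emph{class} of $(i,j)$ is $i+j$ modulo $3$, and each class has at least $\lfloor k\rho/3\rfloor$ colours. Put
\[
g=3\lceil(\rho+1)/6\rceil\qquad\text{and}\qquad h=\lfloor k\rho/15\rfloor .
\]
Then $4g\geq p$. Since $h\geq k\rho/15-1$ and $g/3\leq k\rho/18+1$, we also have $h\geq g/3+48$.

A \emph{layout} is a sequence $(B_1,\dots,B_5)$ of disjoint sets, each containing exactly $h$ colours of each class. A \emph{round} with this layout is a word $y_1\cdots y_5$, where $y_t$ consists of $g$ distinct letters from $B_t$.

\begin{lemma}\label{Leg}
Fix $0\leq j<k$ and a layout. For every sufficiently large multiple $L$ of $5g$, there is a sparse word $W=w_1\cdots w_L$ of ordinary colours such that
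\begin{enumerate}
\item $w_i$ has class $i+j$ for all $i$, and $w_i=(i,j)$ for $i\leq\rho$;
\item if $w_i=(i',j')$ with $j'\neq j$, then $i+i'\geq2\rho+1$; and
\item $W$ ends with a round having the given layout.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose distinct letters $w_1,\dots,w_{2\rho}$. The first $\rho$ are prescribed. Let $i=\rho+t$ with $1\leq t\leq\rho$. For every $i'$ with $\rho-t<i'\leq\rho$ and $i'\not\equiv i\pmod3$, there is a $j'\in\{0,1,2\}$, different from $j$, such that $(i',j')$ has class $i+j$. This gives at least $\max\{1,\lfloor2t/3\rfloor\}$ candidates satisfying~(ii). At most $\lfloor(t-1)/3\rfloor$ of them have been used, so one remains. For $i>2\rho$, condition~(ii) is automatic.

Since $2\rho\leq5g$ and $g/3\leq h$, there is a layout with $w_i\in B_{\lceil i/g\rceil}$ for all $i\leq2\rho$. We complete the first round with this layout, and continue with further rounds, always choosing $w_i$ of class $i+j$ and outside $F(w_1\cdots w_{i-1})$. In any later round we may also omit two specified colours. The number of choices at each step is at least
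\[
h-2-(g/3-1)-46\geq1 .
\]
After a round that omits two colours of the same class, we may exchange these colours in the layout. Such exchanges lead from any layout to any other, so we can satisfy~(iii).

A letter that occurs in two consecutive rounds belongs to the same set $B_t$ in both. So equal letters are always more than $4g\geq p$ apart. By Lemma~\ref{Online}, each prefix constructed is sparse, which also justifies the bound $46$ above.
\end{proof}

Let $G\in\mathcal H_k$. We replace each edge by two paths, called \emph{twin legs}, that start at its two ends and meet at a new vertex, the \emph{junction}. Vertices of $G$ and junctions are \emph{turning points}, and they get colour $0$. Legs are directed towards their junctions.

Give the legs at each vertex of $G$ distinct indices $j\in\{0,\dots,k-1\}$. For each leg $\Lambda$, take a word $W_\Lambda$ from Lemma~\ref{Leg} with its index. We require twin legs to have words of the same length, ending with layouts of the form $(B_1,\dots,B_5)$ and $(B_5,\dots,B_1)$.

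Choose distinct even integers $M_\Lambda\geq100p$, one for each leg. Cut $W_\Lambda$ into pieces of length $M_\Lambda$ or $M_\Lambda+1$, and put a $0$ between consecutive pieces. If $p$ is even, also insert $\alpha\beta$ after $w_\rho$. The resulting word colours the interior of $\Lambda$. Let $M=4+\max_\Lambda M_\Lambda$, so that consecutive zeros on a path are at distance at most $M$. We take all the words $W_\Lambda$ to be longer than $10M(p+1)$.

A word of length $L$ can be cut into any number of pieces between $L/(M_\Lambda+1)$ and $L/M_\Lambda$. Thus, for each admissible $L$, the possible lengths of a subdivided edge form an interval of integers. Its size grows linearly with $L$, while its ends move by a bounded amount when $L$ increases by $5g$. So each edge can be given any sufficiently large length, and Theorem~\ref{Subdivided} follows from the next result.

\begin{proposition}
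The colouring just described is $(1+1/p)^+$-free.
\end{proposition}

\begin{proof}
We first check that it is a distance colouring. This is clear for $0$, and two vertices coloured $\alpha$, or two coloured $\beta$, are at distance at least $2\rho+2$. For ordinary colours, consider a path of length less than $p$. It contains at most one turning point. Within a leg, we use sparsity. Through a vertex of $G$, we use (i) and (ii) of Lemma~\ref{Leg}, together with the insertion of $\alpha\beta$ when $p$ is even. Through a junction, the two last rounds are read as $B_1,\dots,B_5,0,B_1,\dots,B_5$, so equal letters are more than $4g$ apart.

The colouring has two further properties.
\begin{enumerate}[label=(\alph*)]
\item If neither end of an edge has colour $0$, then the colours of its ends determine its direction.
\item A \emph{gap}, meaning a subpath between consecutive zeros, determines its leg by the number of ordinary letters that it contains.
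\end{enumerate}

Suppose now that a path $P$ begins and ends with occurrences of a word $x$ of length $e\geq2$, at distance $q<ep$. We claim that $x$ has a factor $x'$, with at least $\max\{2,e/4\}$ ordinary letters, whose two corresponding occurrences lie in the interior of the same leg. Note that such a factor cannot contain $\alpha$ or $\beta$, since these occur at most once on a leg. So at least $0.99|x'|-1$ of its letters are ordinary.

\smallskip\noindent
\textbf{Case 1:} $e<10M$.

\noindent
Then $P$ has fewer than $10M(p+1)$ vertices, so it contains at most one turning point. If $x$ has no $0$, let $x'=x$. Otherwise $q\geq100p$, and so $e>100$. In that event, delete the at most two positions of $x$ at which one of the occurrences meets the turning point, and let $x'$ be a longest remaining factor. Then $|x'|\geq(e-2)/3$.

In either event, neither occurrence of $x'$ contains a turning point, and by (a) they are traversed in the same direction relative to their legs. This direction is reversed at a turning point. So the two occurrences lie in the same leg, and $x'$ has enough ordinary letters.

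\smallskip\noindent
\textbf{Case 2:} $e\geq10M$.

\noindent
Obtain $x'$ by deleting $M$ letters from each end of $x$. Suppose that an occurrence of $x'$ contains a turning point $v$. Then this occurrence of $x$ contains a gap on each side of $v$, and these gaps belong to different legs. By (b), the corresponding vertex in the other occurrence lies on the same two legs. Two legs share at most one vertex, so this vertex is $v$. This is impossible, since $P$ is a path.

Thus each occurrence of $x'$ lies in the interior of a leg. Since $|x'|\geq0.8e\geq8M$, the word $x'$ contains a gap, and (b) shows that the two legs are the same. Again $x'$ has enough ordinary letters, and the claim is proved.

\smallskip
Let $\Lambda$ be the leg given by the claim. By (a), the two occurrences of $x'$ run in the same direction along $\Lambda$. Deleting zeros gives two occurrences in $W_\Lambda$ of a factor of length $e'\geq\max\{2,e/4\}$, at some distance $q'\geq1$. If $P$ stays in $\Lambda$ between the two occurrences, then $q'\leq q$. If not, then it traverses the whole twin of $\Lambda$ between them, and $q'\leq|W_\Lambda|\leq q$. Since $W_\Lambda$ is sparse,
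\[
q\geq q'\geq4e'p\geq ep,
\]
a contradiction.
\end{proof}

\section{Conclusion}

We have determined $\RT(n,\mathcal T_k)$ for every $k\geq3$ and all large $n$, and $\WRT(n,\mathcal H_k)$ for every $k\geq3$ and all $n\geq9000$. We made no attempt to optimize the constants, but neither theorem extends to all alphabets. With $s_k(3)=k+1$ colours, a distance colouring of a large regular tree uses every colour in each closed neighbourhood of an internal vertex. It therefore contains long factors of period $3$, so Theorem~\ref{Regular} fails for $p=3$. The formula of Theorem~\ref{Subdivided} gives $4/3$ when $(n,k)=(4,3)$, which is less than $\RT(4)$. It would be interesting to know whether Theorem~\ref{Regular} holds for all $p\geq5$, and whether Theorem~\ref{Subdivided} holds for all $n\geq5$.

For individual trees, the remaining question is the size of the excess over $\omega_p(T)$. For large $p$ it is $1$ for long paths, $0$ for large regular trees of degree at least $3$, and always $o(\omega_p(T))$. The example after Lemma~\ref{Obstruction} shows that it can be about $\sqrt k$ for a tree of maximum degree $k$. Is it bounded by a function of the maximum degree alone?

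\end{document}
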